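\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\CC{{\mathbf C}}
\def\RR{{\mathbf R}}

\begin{document}

\title{Einstein rings and multiplane lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gravitational lens made of point masses in one plane produces infinitely many images only when there is a single mass, aligned with the source and the observer. We show that this rigidity fails for lenses with several planes. Two binary lenses can produce a perfect ring, and three non aligned masses can produce a ring which is an irreducible quartic. We determine all rings of lenses with two planes, and all rings of lenses with three masses. For any number of planes, we prove that only the classical rings occur if the masses have distinct subset sums, and that no ring occurs if each plane carries at least three masses.
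\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{setting}
Let $s_0<s_1<\dots<s_{K+1}$ be real numbers, with $K\geq 1$, and set $\varepsilon_k:=s_{k+1}-s_k$. In $\CC\times\RR$ we place an observer at $(0,s_0)$ and a light source at $(0,s_{K+1})$. For $1\leq k\leq K$, the plane $\CC\times\{s_k\}$ carries $g_k\geq 1$ point masses $m_{kj}>0$, at distinct points $a_{kj}$ of $\CC$. Such data will be called a \emph{lens}. We set
$$
R_k(z):=\sum_{j=1}^{g_k}\frac{m_{kj}}{z-a_{kj}}
\quad\text{and}\quad
M_k:=\sum_{j=1}^{g_k}m_{kj}.
$$
A broken line from the observer to the source is given by the vector $z=(z_1,\dots,z_K)$ of its intersections with the planes. With the convention $z_0=z_{K+1}=0$, its deflection at the $k$-th plane is
$$
(Lz)_k:=\frac{z_k-z_{k-1}}{\varepsilon_{k-1}}+\frac{z_k-z_{k+1}}{\varepsilon_k}.
$$
The broken line is a \emph{ray} if it avoids the masses and satisfies the multiplane lens equation (cf. \cite{PLW})
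\begin{equation}\label{lens}
(Lz)_k=\overline{R_k(z_k)},\qquad 1\leq k\leq K.
\end{equation}
A ray is determined by its first coordinate $z_1$, which is called an \emph{image} of the source. By a \emph{ring} we mean an irreducible algebraic curve of rays (see \ref{complex}). A lens has infinitely many images if and only if it has a ring.

\subsection{}
For $K=1$ the situation is well understood. A single mass on the axis produces a circle of images, the Einstein ring. A single mass off the axis produces two images. Khavinson and Neumann \cite{KN} proved that $g\geq 2$ masses produce at most $5g-5$ images, whatever the position of the source, and this bound is attained by examples of Rhie \cite{Rhie}. For extended mass distributions in one plane, Fassnacht, Keeton and Khavinson \cite{FKK} showed that a ring surrounding the lens is a circle, or an ellipse when an external shear is present.

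For several planes, upper bounds for the number of images were given by Petters \cite{Petters} and Perry \cite{Perry}, and lenses with many images were constructed by Keeton, Lundberg and Perry \cite{KLP}. These works count isolated images. They leave aside the question of which lenses have infinitely many, and in particular whether, as for one plane, alignment is necessary.

\subsection{}\label{classical}
Aligned masses do produce rings; the case of two planes is studied by Werner, An and Evans \cite{WAE}. One can also put aligned lenses end to end, by focusing all the rays of a ring at one point of an intermediate plane. To cover both constructions, let us call a ring \emph{classical} if there exist $c$ in $\CC^K$ and $r$ in $\RR^K$ with the following two properties:
\begin{enumerate}
\item[(1)] its rays are of the form $c+tr$, with $|t|=1$;
\item[(2)] whenever $r_k\neq0$, one has $g_k=1$, $a_{k1}=c_k$ and $(Lc)_k=0$.
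\end{enumerate}
Thus, between two consecutive planes with $r_k=0$, the masses lie on a straight line, around which the rays turn. As far as we know, no other ring of a point mass lens has been described.

Our first two results hold for any number of planes, and involve no genericity assumption on the positions.

\begin{theorem}\label{sums}
Assume that distinct subsets of the set of point masses have distinct total masses. Then every ring is classical.
\end{theorem}

\begin{theorem}\label{many}
If $g_k\geq3$ for every $k$, the lens has finitely many images.
\end{theorem}

\subsection{}
Neither hypothesis can be removed. Consider first the case $K=2$. Multiplying the $s_k$ by a positive constant and dividing the masses by the same constant does not affect (\ref{lens}), so we may assume $\varepsilon_1=1$. We set $\alpha:=1+1/\varepsilon_0$ and $\beta:=1+1/\varepsilon_2$.

\begin{theorem}\label{two}
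A lens with $K=2$ and $\varepsilon_1=1$ has infinitely many images if and only if one of the following holds.
\begin{enumerate}
\item[(1)] Each plane carries a single mass, located at $0$.
\item[(2)] There exist $a$, $b$ in $\CC$, $\kappa$ in $\RR$ and $\rho>0$, with
$$
a\neq\beta b,\qquad b-\alpha a=\kappa\,(a-\beta b),\qquad
\mu:=\kappa\,(\rho^2-|a-\beta b|^2)>0,
$$
such that the masses of the first plane are $\alpha\rho^2$ at $a$ and $\mu$ at $\beta b$, and the masses of the second plane are $\beta\kappa^2\rho^2$ at $b$ and $\mu$ at $\alpha a$.
\end{enumerate}
In case {\rm (2)}, every point of the circle $|z-a|=\rho$ is an image.
\end{theorem}

For instance, take $s_k=k$ and put in both planes a mass $4$ at $1$ and a mass $1$ at $2$. The observer then sees the whole circle $|z-1|=\sqrt2$.

\subsection{}
With three planes a ring need not be a circle, nor even a conic. When each plane carries one mass, we write $m_k$ and $a_k$ for $m_{k1}$ and $a_{k1}$, and we denote by $a$ the vector $(a_k)$.

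\begin{theorem}\label{three}
A lens with $K=3$ and $g_1=g_2=g_3=1$ has a non classical ring if and only if $m_1=m_3$ and there exist $\gamma>0$ and $\lambda$ in $\CC^{\times}$ such that
\begin{equation}\label{cond}
\varepsilon_1+\frac{\varepsilon_1^2}{\varepsilon_0}
=\varepsilon_2+\frac{\varepsilon_2^2}{\varepsilon_3}=\frac1\gamma
\quad\text{and}\quad
La=\lambda\Bigl(\frac1{\varepsilon_1},-\gamma,\frac1{\varepsilon_2}\Bigr).
\end{equation}
In this case, define $\rho>0$ by $\rho^2=m_2/(\varepsilon_1^{-1}+\varepsilon_2^{-1}-\gamma)$. Then $a_1+\varepsilon_1x$ is an image for every point $x$ of the curve
\begin{equation}\label{quartic}
\Bigl|\frac x\gamma-\frac{m_1}{\bar x}+\lambda\Bigr|=\rho .
\end{equation}
If $|\lambda|\neq\rho$, this curve is an irreducible real quartic.
\end{theorem}

For instance, take $s_k=k$ and three equal masses $6$, at the points $3$, $2$ and $3$. Then $3+x$ is an image whenever $|x-3/\bar x+2|=1$.

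\subsection{}
The paper is organized as follows. In section \ref{sec2} we treat $z$ and $\bar z$ as independent variables, so that a ring becomes a complex curve which can be studied through its points at infinity. This strategy is borrowed from the finiteness problem for relative equilibria, see Albouy and Kaloshin \cite{AK}. Our main tool is Theorem \ref{balance} of section \ref{sec3}, which attaches to each point at infinity and each order of pole an equality between two sums of masses. Adding these equalities gives a logarithmic residue relation of the kind used by Xue \cite{Xue} for point vortices. We shall need them one at a time. Theorems \ref{sums} and \ref{many} are proved at the end of section \ref{sec3}, Theorem \ref{two} in section \ref{sec4}, and Theorem \ref{three} in section \ref{sec5}.

\section{Rings and their divisors}\label{sec2}

\subsection{Complexification}\label{complex}
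Set $R_k^*(w):=\sum_j m_{kj}/(w-\bar a_{kj})$. Let $X$ be the complex algebraic variety of pairs $(z,w)$ in $\CC^K\times\CC^K$, with $z_k\neq a_{kj}$ and $w_k\neq\bar a_{kj}$ for all $k$ and $j$, such that
\begin{equation}\label{system}
(Lz)_k=R_k^*(w_k)\quad\text{and}\quad(Lw)_k=R_k(z_k),\qquad 1\leq k\leq K.
\end{equation}
We identify rays with the fixed points on $X$ of the antiholomorphic involution $\sigma:(z,w)\mapsto(\bar w,\bar z)$. A \emph{ring} is by definition an irreducible closed algebraic curve in $X$ containing infinitely many rays.

The set of rays is semi-algebraic. If it is infinite, it contains a semi-algebraic subset of dimension one. The Zariski closure of that subset in $X$ is a curve, one of whose components is a ring. Hence a lens has infinitely many images if and only if it has a ring.

\subsection{Divisors}\label{divisors}
Fix a ring. It is stable under $\sigma$, since it meets its conjugate in an infinite set. Let $C$ be its smooth projective model. The involution $\sigma$ acts on $C$, and the coordinates are rational functions on $C$ with $w_k=\overline{z_k\circ\sigma}$. In particular $z_k$ and $w_k$ have the same degree $d_k$, the degree of a constant being $0$. If $z_1$ or $z_K$ were constant, all coordinates would be constant by (\ref{system}). So $d_1>0$ and $d_K>0$.

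We denote by $P_k$ the divisor of poles of $z_k$ and by $Z_{kj}$ the divisor of zeroes of $w_k-\bar a_{kj}$. Both have degree $d_k$. For fixed $k$ the divisors $Z_{kj}$ have disjoint supports, and by (\ref{system}) the divisor of poles of $(Lz)_k$ is
\begin{equation}\label{poles}
\bigl((Lz)_k\bigr)_{\infty}=\sum_{j=1}^{g_k}Z_{kj}.
\end{equation}

\begin{lem}\label{product}
If $Z_{lj}=P_k$ and $Z_{ki}=P_l$, then the function $(z_k-a_{ki})(w_l-\bar a_{lj})$ is a non zero constant.
\end{lem}

\begin{proof}
The divisors of the two factors are $\sigma(Z_{ki})-P_k$ and $Z_{lj}-\sigma(P_l)$, and their sum is zero.
\end{proof}

\begin{prop}\label{criterion}
If the functions $(z_k-a_{kj})(w_k-\bar a_{kj})$ are all constant, the ring is classical. This holds in particular if $Z_{kj}=P_k$ for all $k$ and $j$.
\end{prop}

\begin{proof}
The distances $|z_k-a_{kj}|$ are constant on the rays of the ring. Two circles with distinct centers meet in a finite set, so $z_k$ is constant when $g_k\geq2$. If $z_k$ is not constant, then $g_k=1$, the distance $|z_k-a_{k1}|$ is a constant $\rho_k>0$, and
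\begin{equation}\label{linear}
(Lz)_k=m_{k1}\,\rho_k^{-2}\,(z_k-a_{k1}).
\end{equation}
If $z_k$ is constant, so is $(Lz)_k$.

Set $t:=(z_1-a_{11})/\rho_1$. In both cases $z_{k+1}$ is, up to an additive constant, a real linear combination of $z_k$ and $z_{k-1}$. By induction, $z_k=c_k+r_kt$ with $c_k$ complex and $r_k$ real. On the rays we have $|t|=1$, and $t$ takes infinitely many values. If $r_k\neq0$, the constancy of $|c_k-a_{k1}+r_kt|$ therefore forces $c_k=a_{k1}$, and then (\ref{linear}) gives $(Lc)_k=0$. The last assertion follows from Lemma \ref{product}.
\end{proof}

\section{The balance formula}\label{sec3}

\subsection{}
We keep the notation of \ref{divisors}. Fix a point $p$ of $C$ and an integer $n\geq1$, and set
$$
N:=\{k\mid{\rm mult}_p\,P_k\geq n\},\qquad
B:=\{(k,j)\mid{\rm mult}_p\,Z_{kj}\geq n\}.
$$
For each $k$ there is at most one $j$ with $(k,j)$ in $B$. We denote by $B'$ the set of those $k$ for which there is one. By (\ref{poles}), $k$ belongs to $B'$ if and only if $(Lz)_k$ has a pole of order at least $n$ at $p$.

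Let $t$ be a local coordinate at $p$. We write $O(t^i)$ for a function, or a vector of functions, of order at least $i$ at $p$. The support of a vector is the set of indices of its non zero coordinates.

\begin{lem}\label{support}
There exists a vector $x$ in $\CC^K$ such that $x$ has support $N$ and $Lx$ has support $B'$.
\end{lem}

\begin{proof}
Let $W$ be the subspace of $\CC^K$ spanned by the coefficients of $t^{-i}$, $i\geq n$, in the Laurent expansion of $z$. The linear form $x\mapsto x_k$ is non zero on $W$ exactly when $k$ lies in $N$. The linear form $x\mapsto(Lx)_k$ is non zero on $W$ exactly when $k$ lies in $B'$. Take for $x$ a general element of $W$.
\end{proof}

\begin{theorem}[Balance formula]\label{balance}
For every $p$ and every $n\geq1$, we have
$$
\sum_{k\in N}M_k=\sum_{(k,j)\in B}m_{kj}.
$$
\end{theorem}

\begin{proof}
The symmetric bilinear form
$$
\langle x,y\rangle:=\sum_{k=1}^Kx_k\,(Ly)_k
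=\sum_{k=0}^K\frac{(x_{k+1}-x_k)(y_{k+1}-y_k)}{\varepsilon_k}
$$
is positive definite on $\RR^K$. In particular $L$ is invertible. Let $(e_k)$ be the standard basis. We denote by $\Pi$ the orthogonal projection, for this form, onto the span of the vectors $e_k$, $k\in N$, and by $\Pi'$ the orthogonal projection onto the span of the vectors $L^{-1}e_k$, $k\in B'$. We extend the form bilinearly, and the projections linearly, to $\CC((t))^K$.

Let $w^0$ in $\CC^K$ be the coefficient of $t^0$ in the expansion of $w$, and set $\eta:=w-w^0$. If $(k,j)$ is in $B$, then $w^0_k=\bar a_{kj}$, hence
\begin{equation}\label{onB}
\langle\eta,L^{-1}e_k\rangle=w_k-\bar a_{kj}=O(t^n).
\end{equation}
If $k$ is in $N$, then $(Lw)_k=R_k(z_k)=O(t^n)$. Thus $(Lw^0)_k=0$ and
\begin{equation}\label{onN}
\langle\eta,e_k\rangle=R_k(z_k)=O(t^n).
\end{equation}
It follows that $\Pi\eta$ and $\Pi'\eta$ are both $O(t^n)$.

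Now set
$$
z':=\sum_{k\in N}z_k\,e_k\quad\text{and}\quad
z'':=\sum_{k\in B'}(Lz)_k\,L^{-1}e_k .
$$
By the definitions of $N$ and $B'$, the vectors $z-z'$ and $z-z''$ are $O(t^{1-n})$. Since $\Pi z'=z'$, we obtain from (\ref{onN})
\begin{equation*}
\begin{split}
\langle\Pi\eta,z\rangle&=\langle\eta,z'\rangle+O(t)\\
&=\sum_{k\in N}z_kR_k(z_k)+O(t)=\sum_{k\in N}M_k+O(t).
\end{split}
\end{equation*}
Since $\Pi'z''=z''$, we obtain from (\ref{onB})
\begin{equation*}
\begin{split}
\langle\Pi'\eta,z\rangle&=\langle\eta,z''\rangle+O(t)\\
&=\sum_{(k,j)\in B}(w_k-\bar a_{kj})R_k^*(w_k)+O(t)
=\sum_{(k,j)\in B}m_{kj}+O(t).
\end{split}
\end{equation*}

It remains to show that $\langle T\eta,z\rangle=O(t)$, where $T:=\Pi-\Pi'$. We have $T\eta=O(t^n)$. We also have $Tz=O(t^{1-n})$, because $\Pi z$ and $\Pi'z$ are both equal to $z+O(t^{1-n})$. Choose a real matrix $T'$ with $T=TT'T$. As $T$ is self-adjoint,
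$$
\langle T\eta,z\rangle=\langle T'T\eta,Tz\rangle=O(t),
$$
which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{sums}}
By the hypothesis and Theorem \ref{balance}, we have $B=\{(k,j)\mid k\in N\}$ for every $p$ and every $n$. This means that $Z_{kj}=P_k$ for all $k$ and $j$, and Proposition \ref{criterion} applies. \qed

\subsection{Proof of Theorem \ref{many}}
Assume there is a ring, and set $d_0=d_{K+1}=0$. Taking degrees in (\ref{poles}) gives
$$
g_kd_k\leq d_{k-1}+d_k+d_{k+1}.
$$
Since $g_k\geq3$, the sequence $d_0,\dots,d_{K+1}$ is convex. It is non negative and vanishes at both ends, so it is zero. This contradicts $d_1>0$. \qed

\section{Lenses with two planes}\label{sec4}

\subsection{}\label{inversion}
In this section $K=2$ and $\varepsilon_1=1$, so that
$$
Lz=(\alpha z_1-z_2,\ \beta z_2-z_1),\qquad \alpha>1,\ \beta>1.
$$
We shall use the following elementary fact on inversions. For $\mu>0$, the map $u\mapsto-\mu/\bar u$ sends the circle of center $u_0$ and radius $\rho$ to a line if $|u_0|=\rho$. Otherwise it sends it to the circle of center $\kappa u_0$ and radius $|\kappa|\rho$, where $\kappa=\mu/(\rho^2-|u_0|^2)$.

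\begin{prop}\label{binary}
Assume we are given a non classical ring. Then $P_1$ and $P_2$ have disjoint supports and $g_1=g_2=2$. Moreover, after renumbering the masses in each plane, we have
$$
Z_{11}=Z_{22}=P_1,\qquad Z_{12}=Z_{21}=P_2,
$$
$$
a_{22}=\alpha\,a_{11},\qquad a_{12}=\beta\,a_{21},\qquad m_{12}=m_{22}.
$$
\end{prop}

\begin{proof}
By Lemma \ref{support}, $B'$ is empty if $N$ is empty, and $B'=\{1,2\}$ if $N$ has one element. If $g_1=g_2=1$, Theorem \ref{balance} excludes the latter case and gives $B'=N$ for all $p$ and $n$. The ring would then be classical by Proposition \ref{criterion}. So some plane carries at least two masses. As $B$ contains at most one mass of each plane, Theorem \ref{balance} now excludes $N=\{1,2\}$. Hence $P_1$ and $P_2$ have disjoint supports.

Both divisors are non zero, by \ref{divisors}. At a pole of $z_1$, with $n=1$, Theorem \ref{balance} reads
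\begin{equation}\label{bal2}
M_1=m_{1i}+m_{2j},\quad\text{where }B=\{(1,i),(2,j)\}.
\end{equation}
Thus $g_1\geq2$, and similarly $g_2\geq2$. By (\ref{poles}),
$$
\sum_jZ_{1j}=\sum_jZ_{2j}=P_1+P_2.
$$
Taking degrees, $g_1d_1=g_2d_2=d_1+d_2$. This forces $d_1=d_2$ and $g_1=g_2=2$.

Let $A_k:=\{\bar a_{k1},\bar a_{k2}\}$. At every point of $P_1+P_2$, the function $w_k$ takes a value in $A_k$. At a point of $P_1$ we have $R_1(z_1)=0$, hence $w_2=\alpha w_1$. At a point of $P_2$ we have in the same way $w_1=\beta w_2$.

Suppose that both $Z_{11}$ and $Z_{12}$ meet $P_1$. The four divisors $Z_{11}$, $Z_{12}$, $P_1$ and $P_2$ have the same degree, so $Z_{11}$ and $Z_{12}$ both meet $P_2$ as well. Then $A_2=\alpha A_1$ and $A_1=\beta A_2$. This is impossible, since $\alpha\beta>1$ and $A_1$ contains a non zero element.

So we may assume $Z_{11}=P_1$ and $Z_{12}=P_2$. Then $w_2$ takes the value $\alpha\bar a_{11}$ at all points of $P_1$. Hence we may assume $a_{22}=\alpha a_{11}$ and $Z_{22}=P_1$, so that $Z_{21}=P_2$. Evaluating $w_1=\beta w_2$ on $P_2$ gives $a_{12}=\beta a_{21}$. Finally (\ref{bal2}) becomes $m_{11}+m_{12}=m_{11}+m_{22}$.
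\end{proof}

\subsection{Proof of Theorem \ref{two}}
For a classical ring, $r_1$ and $r_2$ are non zero by \ref{divisors}. So $Lc=0$, hence $c=0$, and we are in case (1). Conversely, in case (1), the function $\langle r,r\rangle-2\sum_k m_{k1}\log r_k$ attains its minimum on the open positive quadrant, at some point $r$. Then $tr$ is a ray for every $t$ with $|t|=1$.

Consider now a non classical ring. With the numbering of Proposition \ref{binary}, set $a:=a_{11}$, $b:=a_{21}$ and $\mu:=m_{12}=m_{22}$. Note that $a\neq a_{12}=\beta b$. By Lemma \ref{product}, there are positive numbers $\rho$ and $\rho'$ with
$$
(z_1-a)(w_1-\bar a)=\rho^2\quad\text{and}\quad(z_2-b)(w_2-\bar b)=\rho'^2 .
$$
The first equation of (\ref{system}) becomes
$$
\alpha z_1-z_2=\frac{m_{11}}{\rho^2}\,(z_1-a)+\frac{\mu}{w_1-\beta\bar b}.
$$
At a pole of $z_1$, both $z_2$ and the last term are finite. Hence $m_{11}=\alpha\rho^2$, and by symmetry $m_{21}=\beta\rho'^2$. On the rays of the ring, the equation reduces to
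\begin{equation}\label{pair}
(z_2-\alpha a)\,\overline{(z_1-\beta b)}=-\mu .
\end{equation}
The map $z_1\mapsto z_2$ defined by (\ref{pair}) sends infinitely many points of the circle $|z_1-a|=\rho$ to the circle $|z_2-b|=\rho'$. By \ref{inversion}, we get $|a-\beta b|\neq\rho$ and, with $\kappa:=\mu/(\rho^2-|a-\beta b|^2)$,
$$
b-\alpha a=\kappa\,(a-\beta b)\quad\text{and}\quad\rho'=|\kappa|\rho .
$$
So we are in case (2).

Conversely, assume (2). For $|z_1-a|=\rho$, define $z_2$ by (\ref{pair}). By \ref{inversion} we have $|z_2-b|=|\kappa|\rho$. Therefore
\begin{equation*}
\begin{split}
\overline{R_1(z_1)}&=\alpha(z_1-a)-(z_2-\alpha a)=\alpha z_1-z_2,\\
\overline{R_2(z_2)}&=\beta(z_2-b)-(z_1-\beta b)=\beta z_2-z_1,
\end{split}
\end{equation*}
and $(z_1,z_2)$ is a ray. \qed

\begin{remark}
The construction can be iterated. This shows that in Theorem \ref{many} one cannot allow $g_1=g_K=2$, however large $K$ may be. Let $K$ be even and $s_k=k$. Put in each plane a mass $4$ at $1$ and a mass $1$ at $2$. In all planes but the first and the last, add a mass $1$ at $0$.

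Set $b_k=2$ for $k$ odd and $b_k=0$ for $k$ even. By \ref{inversion}, the involution $\iota_k:z\mapsto b_k-1/(\bar z-b_k)$ preserves the circle $|z-1|=\sqrt2$. Take any $z_1$ on this circle and set $z_{k+1}:=\iota_k(z_k)$ for $1\leq k<K$. Then, for $1<k<K$,
$$
\overline{R_k(z_k)}=2(z_k-1)+(b_k-z_{k+1})+(b_{k-1}-z_{k-1})=(Lz)_k .
$$
The same formula holds for $k=1$ and $k=K$, because $b_0-z_0$ and $b_K-z_{K+1}$ are zero. So $z$ is a ray.
\end{remark}

\section{From three masses to quartic rings}\label{sec5}

\subsection{}
In this section $K=3$ and each plane carries a single mass. We identify $B$ with $B'$, we write $Z_k$ for $Z_{k1}$, and we set $u_k:=z_k-a_k$. The diagonal entries of $L$ are $\alpha_k:=\varepsilon_{k-1}^{-1}+\varepsilon_k^{-1}$. The first condition in (\ref{cond}) may thus be written
\begin{equation}\label{cond2}
\alpha_1\varepsilon_1^2=\alpha_3\varepsilon_2^2=1/\gamma .
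\end{equation}

\begin{prop}\label{mirror}
For every ring we have $Z_1=P_3$, $Z_2=P_2$ and $Z_3=P_1$. If the ring is not classical, then $m_1=m_3$ and $z_2$ is not constant.
\end{prop}

\begin{proof}
By Theorem \ref{balance}, neither of the sets $N$ and $B$ strictly contains the other. We combine this with Lemma \ref{support}.

If $N$ has one element, $B$ strictly contains $N$, so this case does not occur. If $N$ is empty or equal to $\{1,2,3\}$, then $B=N$. If $N=\{1,3\}$, then $B$ contains $N$, so $B=N$. If $N=\{1,2\}$, then $3$ lies in $B$. If $N=\{2,3\}$, then $1$ lies in $B$.

In all cases, $2\in B$ implies $2\in N$. Thus $Z_2\leq P_2$, and $Z_2=P_2$ since the degrees are equal. So $2\in N$ implies $2\in B$. It follows that $B=\{2,3\}$ when $N=\{1,2\}$, and that $B=\{1,2\}$ when $N=\{2,3\}$. Hence $B$ is always the image of $N$ under $k\mapsto4-k$, which is the first assertion.

If the ring is not classical, Proposition \ref{criterion} shows that $B\neq N$ for some $p$ and $n$. Then $N$ is $\{1,2\}$ or $\{2,3\}$. So $z_2$ has a pole, and Theorem \ref{balance} gives $m_1=m_3$.
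\end{proof}

\begin{prop}\label{necessary}
If there is a non classical ring, then {\rm (\ref{cond})} holds for some $\gamma>0$ and some $\lambda\neq0$.
\end{prop}

\begin{proof}
By Proposition \ref{mirror} and Lemma \ref{product}, on the rays of the ring $|u_2|$ is a constant $\rho>0$ and $u_1\bar u_3$ is a non zero constant $h$. Set $m:=m_1=m_3$ and $\gamma:=\alpha_2-m_2/\rho^2$. On these rays the lens equation becomes linear:
$$
Hu=-La,\quad\text{with}\quad
H:=\begin{pmatrix}
\alpha_1&-1/\varepsilon_1&-m/\bar h\\
-1/\varepsilon_1&\gamma&-1/\varepsilon_2\\
-m/h&-1/\varepsilon_2&\alpha_3
\end{pmatrix}.
$$

Suppose $H$ has rank at least $2$. Then the rays of the ring lie on a complex affine line. None of the $u_k$ is constant, so $u_1=p_1+q_1u_2$ and $u_3=p_3+q_3u_2$ with $q_1q_3\neq0$. The relation
$$
(p_1+q_1u_2)(\bar p_3+\bar q_3\rho^2/u_2)=h
$$
holds for infinitely many values of $u_2$, whence $p_1=p_3=0$. So all the $|u_k|$ are constant, and the ring is classical by Proposition \ref{criterion}, a contradiction.

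Hence $H$ has rank $1$. The vanishing of the two principal minors of order $2$ involving $\gamma$ gives $\gamma>0$ and (\ref{cond2}). Since $La$ lies in the image of $H$, it is equal to $-\lambda$ times the second column, for some $\lambda$ in $\CC$.

If $\lambda=0$, the first lens equation reads $\alpha_1u_1-m/\bar u_1=u_2/\varepsilon_1$. Taking absolute values, we see that $|u_1|$ takes finitely many values on the rays of the ring. Then $(z_1-a_1)(w_1-\bar a_1)$ is constant on $C$. So $|u_1|$ and $|u_3|=|h|/|u_1|$ are constant, and the ring is again classical. Thus $\lambda\neq0$.
\end{proof}

The converse rests on a simple observation. A single point mass produces two images of a given source, and their sum depends linearly on the position of that source. We let the ray pass through one of these two points in the first plane, and through the other one in the third plane.

\begin{prop}\label{sufficient}
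Assume that $m_1=m_3$ and that {\rm (\ref{cond})} holds with $\gamma>0$ and $\lambda\neq0$. Then $a_1+\varepsilon_1x$ is an image for every solution $x$ of {\rm (\ref{quartic})}, and the lens has a non classical ring.
\end{prop}

\begin{proof}
We have $\gamma<1/\varepsilon_1<\alpha_2$, so $\rho^2=m_2/(\alpha_2-\gamma)$ is indeed positive. Set $m:=m_1$, $x:=u_1/\varepsilon_1$ and $y:=u_3/\varepsilon_2$. By (\ref{cond}) and (\ref{cond2}), the lens equation is equivalent to
\begin{equation}\label{xy}
\frac x\gamma-\frac m{\bar x}=\frac y\gamma-\frac m{\bar y}=u_2-\lambda
\quad\text{and}\quad
\alpha_2u_2-x-y-\gamma\lambda=\frac{m_2}{\bar u_2}.
\end{equation}
Given a solution $x$ of (\ref{quartic}), set
$$
u_2:=\frac x\gamma-\frac m{\bar x}+\lambda\quad\text{and}\quad y:=-\frac{\gamma m}{\bar x}.
$$
The first two equations in (\ref{xy}) hold, and $x+y=\gamma(u_2-\lambda)$. The last one becomes $(\alpha_2-\gamma)u_2=m_2/\bar u_2$, which holds since $|u_2|=\rho$.

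The map $x\mapsto x/\gamma-m/\bar x$ is a bijection from the region $|x|^2>\gamma m$ onto $\CC^{\times}$. So the rays just constructed contain a semi-algebraic arc on which $u_2$ is injective, and there is a ring on which $z_2$ is not constant. If this ring were classical, all the $r_k$ would be non zero, by \ref{divisors}. We would get $La=0$, which contradicts $\lambda\neq0$.
\end{proof}

\begin{lem}\label{irreducible}
If $|\lambda|\neq\rho$ and $\lambda\neq0$, the curve {\rm (\ref{quartic})} is the zero set of an irreducible real polynomial of degree $4$.
\end{lem}

\begin{proof}
After a rotation we may assume $\lambda>0$. Set $A:=\gamma m_1$, $l:=\gamma\lambda$, $r:=\gamma\rho$ and $x=\xi+i\zeta$. Multiplying (\ref{quartic}) by $\gamma|x|$ and squaring gives the equation $D^2-q=0$, where
$$
D:=\xi^2+\zeta^2+l\xi-A\quad\text{and}\quad q:=r^2\xi^2+(r^2-l^2)\zeta^2 .
$$
The origin does not satisfy it.

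The part of degree $4$ of $D^2-q$ is $(\xi^2+\zeta^2)^2$. So a non trivial real factorization has two quadratic factors, and comparing terms of degree $3$ shows that it can be written
$$
D^2-q=(D+f+c)(D-f+c'),
$$
with $f$ a linear form and $c$, $c'$ constants. Set $e:=c+c'$. The terms of degree $2$, $1$ and $0$ give
$$
f^2=q+e(\xi^2+\zeta^2),\qquad el\xi=(c-c')f,\qquad cc'=Ae .
$$
Since $r\neq l$, the form $q$ has rank $2$, so $e\neq0$. By the second relation, $f$ is a multiple of $\xi$. The first one then gives $e=l^2-r^2$ and $f=\pm l\xi$. Hence $c+c'=\pm(c-c')$, so that $cc'=0$. This contradicts the third relation.
\end{proof}

\subsection{Proof of Theorem \ref{three}}
The conditions are necessary by Propositions \ref{mirror} and \ref{necessary}. The remaining assertions are Proposition \ref{sufficient} and Lemma \ref{irreducible}. \qed

\subsection{Conclusion}
For $K=1$, Theorem \ref{balance} forces $g_1=1$ and $Z_{11}=P_1$, so every ring is classical. By Theorem \ref{two}, a non classical ring with two planes requires four masses. Hence Theorem \ref{three} lists all lenses with at most three masses which have a non classical ring. We do not have a complete list for lenses with at least three planes and at least four masses. By Theorems \ref{sums} and \ref{many}, in any further example two distinct sets of point masses have the same total mass, and some plane carries at most two masses.

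\begin{thebibliography}{99}

\bibitem{AK}
A. Albouy, V. Kaloshin, \emph{Finiteness of central configurations of five bodies in the plane}, Ann. of Math. \textbf{176} (2012), 535--588.

\bibitem{FKK}
C. D. Fassnacht, C. R. Keeton, D. Khavinson, \emph{Gravitational lensing by elliptical galaxies, and the Schwarz function}, in Analysis and Mathematical Physics, Trends in Mathematics, Birkh\"auser, 2009, 115--129.

\bibitem{KLP}
C. R. Keeton, E. Lundberg, S. Perry, \emph{Multiplane gravitational lenses with an abundance of images}, J. Math. Phys. \textbf{64} (2023).

\bibitem{KN}
D. Khavinson, G. Neumann, \emph{On the number of zeros of certain rational harmonic functions}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1077--1085.

\bibitem{Perry}
S. Perry, \emph{An upper bound for the number of gravitationally lensed images in a multiplane point-mass ensemble}, Anal. Math. Phys. \textbf{11} (2021).

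\bibitem{Petters}
A. O. Petters, \emph{Multiplane gravitational lensing III: upper bound on number of images}, J. Math. Phys. \textbf{38} (1997), 1605--1613.

\bibitem{PLW}
A. O. Petters, H. Levine, J. Wambsganss, \emph{Singularity theory and gravitational lensing}, Birkh\"auser, 2001.

\bibitem{Rhie}
S. H. Rhie, \emph{$n$-point gravitational lenses with $5(n-1)$ images}, arXiv:astro-ph/0305166.

\bibitem{WAE}
M. C. Werner, J. An, N. W. Evans, \emph{On multiple Einstein rings}, Mon. Not. R. Astron. Soc. \textbf{391} (2008), 668--674.

\bibitem{Xue}
J. Xue, \emph{Generic finiteness of rotating relative equilibria in the planar $N$-vortex problem}, arXiv:2611.19478.

\end{thebibliography}

\end{document}
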